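# First density correction to the collision frequency of the two-dimensional driven random Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The excess collision frequency caused by a thermostatted field in the random Lorentz gas has been known only to leading logarithmic order, and simulations show an unexplained offset. We derive the complete first density correction from the billiard dynamics, at any field strength. At weak fields it is $(a\varepsilon^2/2\pi v)\ln(6.20\,nav/\varepsilon)$, in agreement with the published simulations. About a quarter of the offset is due to backscattering through an empty corridor, which the Lorentz-Boltzmann equation misses. At strong fields the relative excess tends to $2na^2$.

---

Panja, Dorfman and van Beijeren [1] predicted from kinetic theory that ring collisions make the collision frequency of the two-dimensional random Lorentz gas a non-analytic function of a thermostatted field. For scatterers of radius $a$ and density $n$, particle speed $v$ and field parameter $\varepsilon$, their result is the case $b=0$ of

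$$\delta\nu\simeq\frac{a\varepsilon^2}{v}\left[\frac1{2\pi}\ln\frac{2nav}{\varepsilon}+b\right].\tag{1}$$

Dellago, van Beijeren, Panja and Dorfman [2] confirmed the coefficient of the logarithm by simulation, but their data required $b\approx0.2$. They attributed the difference to a diffusion approximation for the return probability, and proposed to check this by solving the Lorentz-Boltzmann equation in the field. To our knowledge $b$ has not been calculated since.

Here we obtain the full function of the field whose weak-field form is Eq. (1), with no closure assumption on the dynamics. The proposed calculation turns out to give only $b=0.137$. A correlation that it omits raises the value to $b=0.180$.

The model consists of a point particle that is reflected specularly by fixed, non-overlapping disks. The field points along the $x$ axis and a Gaussian thermostat keeps the speed constant. Between collisions

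$$\dot x=v\cos\theta,\qquad\dot y=v\sin\theta,\qquad\dot\theta=-\varepsilon\sin\theta,\tag{2}$$

where $\varepsilon$ is the applied force divided by the momentum. The disk centers are drawn from the low-density equilibrium state of hard disks in the infinite plane, which is invariant under translations and rotations [3]. Initially the particle is distributed uniformly over the free space and over directions. We write $\nu(t)$ for its mean collision rate at time $t$. Without a field this rate is $\nu_0=2nav/(1-\pi na^2)$.

We use units with $v=1$ and $2na=1$. Then $a$ stands for the reduced density $2na^2$, and $\varepsilon$ for $\varepsilon/(2nav)$. Brackets $\langle\cdot\rangle$ denote the average over $\theta$, and $C,c$ are positive constants.

At lowest order in $a$ the particle performs a random flight with unit collision rate. The impact parameter $a\beta$ has $\beta$ uniform in $[-1,1]$, and the deflection $\chi(\beta)=2\arccos\beta$ has density $\sigma(\chi)=\frac14\sin(\chi/2)$ on $[0,2\pi]$. Let $K$ be convolution with $\sigma$. The eigenvalue of $1-K$ on $e^{im\theta}$ is $\lambda_m=4m^2/(4m^2-1)$. The distribution of directions obeys

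$$\partial_tf_t=-\varepsilon Bf_t+(K-1)f_t,\qquad Bf=-\partial_\theta(f\sin\theta),\qquad f_0=1.\tag{3}$$

We call the stationary solution $f$, normalized by $\langle f\rangle=1$.

Qualitatively, a scatterer replaces an incoming distribution $f$ by $Kf$. It therefore acts as a source $S=(K-1)f$, which vanishes in equilibrium. The part of this disturbance that returns to the scatterer changes the collision rate. This is the mechanism of Ref. [1].

The Lorentz-Boltzmann equation assumes, however, that every flight explores new territory. A particle that returns after a single collision travels back through a corridor it has just found empty. Dmitriev, Dyakonov and Jullien [4] identified this corridor effect in magnetotransport, and Cheianov, Dmitriev and Kachorovskii [5] developed its theory there. A magnetic field suppresses it by separating the two paths. The motion (2) is reversible, so the effect survives at every $\varepsilon$.

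To make this quantitative we use the conformal map $w=(e^{\varepsilon z}-1)/\varepsilon$, $z=x+iy$. It turns flights into straight lines and keeps the disks convex for $\varepsilon a<1$ [6]. A flight that leaves the origin in direction $\theta$ is $w=u(s)e^{i\theta}$, with

$$u(s)=\frac{\sinh\varepsilon s+\cos\theta\,(\cosh\varepsilon s-1)}{\varepsilon},\qquad e^{\varepsilon x(s)}=u'(s).\tag{4}$$

Each complex displacement $Y$ with $|\mathrm{Im}\,Y|<\pi/\varepsilon$ belongs to exactly one flight. Its duration is $\tau(Y)\ge|Y|$, and its initial and final directions are $\theta^-=\arg(e^{\varepsilon Y}-1)$ and $\theta^+=\theta^--\varepsilon\,\mathrm{Im}\,Y$. Moreover

$$d\tau\,d\theta^-=J(Y)\,d^2Y,\qquad J(Y)=\frac{\varepsilon}{|1-e^{-\varepsilon Y}|}\le C\left(\varepsilon+\frac1{|Y|}\right).\tag{5}$$

A point source $S$ thus produces, after $j$ collisions, the density

$$\rho_j[S](Y)=\int\frac{S(\theta_0^-)}{2\pi}\prod_{l=1}^j\sigma(\theta_l^--\theta_{l-1}^+)\;\delta\Big(Y-\sum_lY_l\Big)\prod_{l=0}^jJ(Y_l)e^{-\tau(Y_l)}d^2Y_l.\tag{6}$$

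We define $F(\varepsilon)=F_1+F_2$, where $F_1$ describes loops with one intermediate collision and $F_2$ describes longer loops:

$$F_1=\frac12\int_0^\infty d\tau\left\langle\frac{e^{-\Psi}}{u(\tau)}\big[f(\theta+\chi(\beta'))-f(\theta)\big]\right\rangle_{\theta,\beta,\beta'},\qquad F_2=2\sum_{j\ge2}\rho_j[S](0).\tag{7}$$

Here $\beta,\beta'$ are independent and uniform in $[-1,1]$, and

$$\Psi=\tau+\int_0^\tau ds\,\min\left\{1,\ \Delta\,\frac{u(\tau)-u(s)}{u(\tau)\,u'(s)}\right\},\qquad\Delta=\frac{|\beta-\beta'|}2.\tag{8}$$

The ring approximation, which takes return probabilities from the Lorentz-Boltzmann equation, replaces $\Psi$ by $2\tau$.

Let $F(\varepsilon,t)$ be obtained from Eq. (7) by keeping only loops of duration $s<t$ and replacing $f$ by $f_{t-s}$. In $F_1$ the duration is $s=2\tau$.

**Theorem 1.** *For every $\varepsilon>0$ and $t>0$, as $a\to0$,*

$$\nu(t)=\nu_0\,[1+aF(\varepsilon,t)+o(a)].\tag{9}$$

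*Furthermore, $F(\varepsilon,t)\to F(\varepsilon)$ as $t\to\infty$.*

**Theorem 2.** *As $\varepsilon\to\infty$, $F(\varepsilon)\to1$. As $\varepsilon\to0$, $F(\varepsilon)=\varepsilon^2[\frac1{2\pi}\ln\frac1\varepsilon+b+o(1)]$, where $b=b_{\rm ring}+b_{\rm corr}$ and*

$$b_{\rm ring}=\frac1{2\pi}\left(\ln\frac{16}3-\frac12-I\right),\qquad b_{\rm corr}=3\ln\frac32-\frac{169}{144}.\tag{10}$$

*The ring approximation gives $b_{\rm ring}$ alone. The number $I$ is*

$$I=\int_0^\infty\frac{d\xi}{p_1}\sum_{m\ge2}(-1)^m(m-1)\lambda_mp_m^2,\tag{11}$$

*where $p_0=1$ and the $p_m(\xi)>0$ are given by the continued fraction $p_m/p_{m-1}=1/(\xi\lambda_m+p_{m+1}/p_m)$.*

To prove Theorem 1 we start from an exact representation of the Kawasaki type [7]. The flow (2) contracts phase volume at the rate $\varepsilon\dot x$ and is reversible under $\theta\to\theta+\pi$. If the initial density is 1, the density at time $t$ at a given phase point is therefore

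$$W_t=\exp\{-\varepsilon[x(t)-x(0)]\}\le e^{\varepsilon t},$$

evaluated on the trajectory that starts from the velocity-reversed point. For the random flight started in direction $\theta$, the mean of $W_s$ is $f_s(\theta+\pi)$, because both obey the same equation.

Let $D_0$ be the disk of radius $a$ at the origin. Start a trajectory outward from its boundary, with uniform direction $\theta$ and transverse offset $a\beta$ from its center. Let $H$ be the event that the medium has no center within $2a$ of the origin, and $O\supset H$ the event that the starting point is uncovered. Write $W_t$ for the weight when $D_0$ is transparent and $W_t^*$ for the weight when it is added as a real scatterer.

Given $H$, the medium with $D_0$ added is the medium seen from a typical scatterer. The flux onto this scatterer gives $\nu(t)=\nu_0\,\mathbb E[W_t^*\,|\,H]$. Conservation of the mean density gives $\mathbb E[W_t\,|\,O]=1$. Hence

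$$\frac{\nu(t)}{\nu_0}-1=\mathbb E[W_t^*-W_t\,|\,H]-\frac{\mathbb E[W_t-1;\,O\setminus H]}{P(H)}.\tag{12}$$

The real and transparent trajectories coincide until they first return to $D_0$, so only returning trajectories contribute to the first term.

We need two standard properties of the medium. Let $\zeta$ be its activity and $V(A)$ the probability that a set $A$ contains no center. The probability density for centers at compatible positions $c_1,\dots,c_j$, and no others in $A$, is $\zeta^j$ times the void probability of $A$ together with the exclusion zones of radius $2a$ around the $c_i$. Given any void, the density of centers outside it therefore lies between $\zeta(1-4\pi a^2\zeta)$ and $\zeta$. It follows that

$$n\le\zeta=n[1+O(a)],\qquad\frac{V(A\cup A')}{V(A)}=\exp\{-n|A'\setminus A|\,[1+O(a)]\}.\tag{13}$$

As in Gallavotti's derivation of the Boltzmann equation [8], we parametrize each new center by the flight time and the deflection, with $d^2c=2a\,\sigma(\chi)\,d\chi\,d\tau$.

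The following two estimates are proved in Appendix A. Their constants may depend on $\varepsilon$ and $t$.

**Lemma 1.** *Suppose a trajectory has been followed for a time at most $t$. Suppose that all that is known about the medium is the position of a bounded number of scatterers and the absence of other centers from a set $A$. The set $A$ contains their exclusion zones and lies within $O(a)$ of the path. Let the next flight have direction $\theta$ and, when prolonged to duration $s\le t$, miss the known scatterers and spend a time $\eta$ within distance $a$ of $A$. Then the conditional mean of the weight accumulated during the next time $s$ is $f_s(\theta+\pi)+O(\eta+\sqrt a)$.*

**Lemma 2.** *The probability of returning to $D_0$ by time $t$, with some other scatterer hit twice before the first return, is $O(a^{3/2}\ln^2a)$.*

Since the weights are bounded, the loops of Lemma 2 are negligible. Three cases remain, of which the first includes the last term of Eq. (12).

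First, consider a return after one collision with first flight time $\tau\le Ma$, where $M$ is large but fixed. This event has probability $O(a)$, and the presence of a further scatterer within $O(a)$ has probability $O(a^2)$.

On the length scale $a$ the field disappears as $a\to0$, and the joint distribution of the initial state and the nearby center becomes rotation invariant. Almost every field-free trajectory leaves the pair after finitely many non-grazing collisions, and its exit direction is continuous in the field. The exit direction is therefore asymptotically isotropic, whether $D_0$ is real or transparent.

By Lemma 1 both conditional mean weights tend to $\langle f_t\rangle=1$, so the contribution is $o(a)$. The same argument applies to $O\setminus H$, where there is a single nearby scatterer. Thus the last term of Eq. (12) is also $o(a)$.

Second, consider a return after one collision with $\tau>Ma$. Let $a\beta'$ be the offset of the return flight at $D_0$, measured along the same normal as $a\beta$. Up to relative errors $O(a/\tau)$, the deflection is $\pi$ and $d\chi=a\,d\beta'/u(\tau)$.

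In the $w$ plane the two flights are straight segments that meet at the collision point and are $a|\beta-\beta'|$ apart at $D_0$. Their physical separation at time $s$ along the first flight is therefore $a|\beta-\beta'|[1-u(s)/u(\tau)]/u'(s)$. Each flight requires an empty strip of width $2a$. The union of the strips has area $\Psi/n+O(a^2)$, which is the origin of Eq. (8). With $\sigma(\pi)=1/4$, the probability of the loop is

$$\frac a2\,\frac{e^{-\Psi}}{u(\tau)}\,d\tau\,\frac{d\theta}{2\pi}\frac{d\beta}2\frac{d\beta'}2\,\big[1+O(a/\tau)\big].\tag{14}$$

The transparent trajectory now moves away from the corridor, so Lemma 1 applies with $\eta=O(a)$. The real trajectory misses the second scatterer when $|\beta'|>Ca/\tau$, and then $\eta=O(a/|\beta'|)$. The mean weights are $f_{t-2\tau}(\theta)$ and $f_{t-2\tau}(\theta\pm\chi(\beta'))$, respectively. The sign is immaterial, by the symmetry $(\beta,\beta')\to(-\beta,-\beta')$.

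After averaging over $\beta'$, the errors in these weights are $O(a/\tau+\sqrt a)$. Integrated against (14), all errors total $O(a/M)+o(a)$. The main term converges at small $\tau$, because its $1/\tau$ singularity cancels in the average over $\theta$. Letting $a\to0$ and then $M\to\infty$ gives the finite-time form of $aF_1$.

Third, consider a return after $j\ge2$ distinct scatterers. For almost every limiting loop the flights cross only at isolated points and avoid the other vertices. The empty region then has area $2as+o(a)$, where $s$ is the duration. On the last flight $d\theta^-=aJ\,d\beta'$. The loop probability is thus asymptotically $2a$ times the measure in $\rho_j[1](0)$, with independent uniform $\beta$ and $\beta'$.

To justify the limit, bound the integrand by $e^{\Gamma t}\prod_lCe^{-\Gamma|Y_l|}/|Y_l|$, with $\Gamma$ large. Each factor lies in $L^{3/2}$ and has $L^1$ norm $O(1/\Gamma)$, and there are at least three factors. Young's inequality gives uniform integrability and a geometric bound in $j$.

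Lemma 1 now applies with $\eta\to0$. After averaging over $\beta'$, the difference of the weights is $[(K-1)f_{t-s}](\theta_j^++\pi)$. Since $J(-Y)=e^{-\varepsilon\,\mathrm{Re}\,Y}J(Y)$, the measure of closed loops is invariant under reversal, which turns $\theta_j^++\pi$ into $\theta_0^-$. This gives the finite-time form of $aF_2$ and proves Eq. (9). The limit $t\to\infty$ is taken in Appendix B.

We turn to the weak-field part of Theorem 2. The error estimates and the strong-field limit are in Appendix B. From Eq. (3),

$$f=1+\tfrac34\varepsilon\cos\theta+O(\varepsilon^2),\qquad S=-\varepsilon\cos\theta+O(\varepsilon^2).\tag{15}$$

Expanding Eqs. (4) and (8) gives

$$\frac{e^{-\Psi}}{u}=\frac{e^{-(1+\Delta/2)\tau}}{\tau}\left[1-\varepsilon\cos\theta\left(\frac\tau2-\frac{\Delta\tau^2}{12}\right)+\dots\right].$$

The field-free term drops out of $F_1$ exactly. For the next term we use $\cos\chi(\beta')-1=-2(1-\beta'^2)$. When weighted by $1-\beta'^2$, the variable $\Delta$ has density $\frac43(1-\Delta)^2(1+2\Delta)$. Hence

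$$\frac{F_1}{\varepsilon^2}\to\frac14\left\langle(1-\beta'^2)\frac{3+\Delta}{(2+\Delta)^2}\right\rangle_{\beta,\beta'}=\frac13\int_0^1\frac{(1-\Delta)^2(1+2\Delta)(3+\Delta)}{(2+\Delta)^2}\,d\Delta=3\ln\frac32-\frac{10}9.\tag{16}$$

With $\Psi$ replaced by $2\tau$, the same calculation gives $1/16$.

For $F_2$ we use the Fourier transform of $\sum_{j\ge0}\rho_j[S]$. It is $\hat\rho(\mathbf k)=\langle GS\rangle$, where $G=(i\mathbf k\cdot\mathbf v+\Lambda)^{-1}$ and $\Lambda=\varepsilon B+1-K$. For $k<k_1=\varepsilon^{2/3}$ the diffusive mode dominates, and $\hat\rho\simeq i\varepsilon k_x/(k^2+i\varepsilon k_x)$. Therefore

$$\int_{k<k_1}\frac{d^2k}{(2\pi)^2}\,\hat\rho=\frac{\varepsilon^2}{4\pi}\left[\ln\frac{2k_1}\varepsilon-\frac12+o(1)\right].\tag{17}$$

For $k>k_1$ we expand about the field-free resolvent $G_0$. The term $\langle G_0S\rangle$ vanishes when averaged over the direction $\varphi$ of $\mathbf k$, because $\langle S\rangle=0$. The next term is $\varepsilon^2\langle\sin\theta\,g'\,G_0\cos\theta\rangle$, where $g=G_01$.

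Put $\psi=\theta-\varphi$ and $\tilde g=G_0\sin\psi$, and note that $G_0\cos\psi=1/(ik)$. Write $g=g_0+2\sum_{m\ge1}g_m\cos m\psi$ and $\tilde g=2\sum_{m\ge1}\tilde g_m\sin m\psi$. With $\xi=2/k$, the three-term recurrences for these coefficients are solved by

$$g_m=\frac{(-i)^mp_m}{kp_1},\qquad\tilde g_m=\frac{(-i)^{m-1}p_m}{k}.$$

The average over $\varphi$ of the coefficient of $\varepsilon^2$ is

$$\frac12\left[\frac1{k^2}+\sum_{m\ge1}m\,g_m(\tilde g_{m-1}+\tilde g_{m+1})\right]=\frac1{k^3p_1}\sum_{m\ge1}(-1)^{m-1}m\lambda_mp_m^2.\tag{18}$$

Here $\tilde g_0=0$, and we used the recurrence $ik(\tilde g_{m-1}+\tilde g_{m+1})=\delta_{m1}-2\lambda_m\tilde g_m$.

Differentiating the continued fraction gives $-dp_1/d\xi=\sum_{m\ge1}(-1)^{m-1}\lambda_mp_m^2$. Also, $p_1\to1$ as $\xi\to0$, and $p_1\simeq3k/8$ for small $k$. The region $k>k_1$ therefore contributes

$$\frac{\varepsilon^2}{4\pi}\left[\ln\frac8{3k_1}-I+o(1)\right].\tag{19}$$

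The terms $j=0$ and $j=1$, which do not belong to $F_2$, contribute $0$ and $\varepsilon^2/32$ to the sum of (17) and (19). Removing them leaves

$$F_2=\frac{\varepsilon^2}{2\pi}\left[\ln\frac{16}{3\varepsilon}-\frac12-I\right]-\frac{\varepsilon^2}{16}+o(\varepsilon^2).\tag{20}$$

Adding Eq. (16) gives Eq. (10).

The integral $I$ can be evaluated by hand. After the substitution $\xi=(1-y)/\sqrt y$, the integrand on $0\le y\le1$ varies slowly:

| $y$ | 0 | 1/4 | 1/2 | 3/4 | 1 |
|---|---|---|---|---|---|
| integrand | 0.35156 | 0.32594 | 0.30782 | 0.29477 | 0.28540 |

Simpson's rule gives $0.31137$ with three points and $0.31129$ with five. Taking $I=0.3113$, we find $b_{\rm ring}=0.1373$ and $b_{\rm corr}=0.0428$. In the original units,

$$\delta\nu\simeq\frac{a\varepsilon^2}{2\pi v}\ln\frac{6.20\,nav}{\varepsilon}.\tag{21}$$

Besides the offset, Ref. [2] reports the field $\varepsilon_c$ at which the straight lines fitted to $\delta\nu/\varepsilon^2$ against $\ln\varepsilon$ cross zero. Equation (1) puts this crossing at $\varepsilon_c=2nav\,e^{2\pi b}$.

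| | $b$ | $\varepsilon_ca/v$ at $na^2=0.001$ | $\varepsilon_ca/v$ at $na^2=0.08$ |
|---|---|---|---|
| Theory of Ref. [1] | 0 | 0.002 | 0.16 |
| Ring approximation | 0.137 | 0.0047 | 0.38 |
| Equation (21) | 0.180 | 0.0062 | 0.50 |
| Simulations [2] | about 0.2 | about 0.006 | about 0.5 |

Equation (21) has no adjustable parameter and matches all three reported numbers. They are quoted to only one digit, and higher orders in the density may matter at $na^2=0.08$.

Our theorems take the low-density limit first and the long-time limit second, as is usual in kinetic theory. We have not proved that the two limits commute, or that the remainder in Eq. (9) is uniform in the field. In particular, the strong-field result refers to $2nav\ll\varepsilon\ll v/a$. The decimal value of $I$ rests on the quadrature above, for which we give no rigorous error bound.

In summary, we have derived the first density correction to the collision frequency of the driven random Lorentz gas at all field strengths. It crosses over from the logarithmic law (21) to the plateau $\delta\nu/\nu_0=2na^2$. The offset seen in the simulations is accounted for by ring collisions together with the corridor effect.

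## Appendix A: Proofs of the lemmas

*Proof of Lemma 1.* Attach to each collision of the random flight the disk that would produce it. Call the path admissible if the attached centers lie outside $A$, no two disks overlap, and no flight touches a known or attached disk except at its own end points.

An admissible path with $p$ collisions occurs in the billiard when its disks are present and no other center lies within $a$ of it. The additional void has area at most $2as+C(p+1)a^2$. By Eq. (13), the billiard gives this path at least $1-C(p+1)a$ times its random-flight probability density. Both laws are normalized, so their total variation distance is at most $Ca$ plus the probability of inadmissibility.

The first attached center lies in $A$ with probability at most $\eta$. Given the path up to a collision point $Y_i$, the next collision point has density at most $C/|Y-Y_i|$. It therefore falls within $O(a)$ of the earlier path, a set of area $O(a)$, with probability $O(\sqrt a)$.

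Furthermore, $Y_i$ has a bounded density along the preceding flight, so it lies within $\sqrt a$ of a given earlier disk with probability $O(\sqrt a)$. Otherwise, the flight leaving $Y_i$ hits that disk with probability $O(\sqrt a)$. Summing over collisions, whose number is Poisson distributed, bounds the probability of inadmissibility by $O(\eta+\sqrt a)$. The weight is bounded, and the lemma follows. ∎

*Proof of Lemma 2.* Fix the disks and a sequence of flights between them, starting on $D_0$. Let $d_l$ be the gap between the two disks joined by flight $l$. We claim that the initial states following this sequence within time $t$ have probability at most

$$C\prod_l\gamma(d_l),\qquad\gamma(d)=\frac1{1+cd/a}.\tag{A1}$$

In the $w$ plane the disks are convex ovals with diameter $O(a)$ and curvature at least of order $1/a$, and lengths change only by bounded factors. The initial direction must lie in an interval of size $C\gamma(d_1)$. Fix this direction, so that the trajectories form a parallel beam. Every reflection gives the front at least twice the curvature of the oval [9]. Each later flight therefore widens the beam by a factor of at least $1/\gamma(d_l)$. This proves (A1), provided the beam covers the last oval at most once.

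To check this, take two of its trajectories and evaluate $Q=(\mathbf r-\mathbf r')\cdot(\mathbf v-\mathbf v')$ at corresponding collisions in the $w$ plane. Initially $Q=0$. Flights of lengths $\tau,\tau'$ increase it by $(\tau+\tau')(1-\mathbf v\cdot\mathbf v')$, and by convexity a reflection cannot decrease it. If the end points coincide, $Q$ ends at zero, so all corresponding flights are parallel. Tracing back from the common end point shows that the trajectories are identical.

Now call a flight old if it ends on a disk already visited. The other flights form a tree on $D_0$ and the $N$ other disks visited. In the event of the lemma, the first old flight joins a pair $e$ that does not contain $D_0$, whereas the return flight joins a pair that does.

Stop the trajectory at the first old flight on a pair $e'\ne e$, or at the $\ell$th old flight on $e$, whichever comes first. Until then the old flights on $e$ are consecutive. For given $N$ there are thus at most $\ell(N+1)^3$ sequences of the first kind and $(N+1)^2$ of the second.

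Integrate (A1) over the centers, with density at most $\zeta$ for each, using the tree edges as variables. Insert the factor $e^{\Gamma(t-\sum d)}\ge1$, where the sum is over tree edges. An edge by itself gives $\zeta\int\gamma e^{-\Gamma d}d^2r\le C/\Gamma$, which is less than $1/2$ for large $\Gamma$.

For a sequence of the first kind, the paths in the tree that join the pairs $e$ and $e'$ are different. One of them therefore contains an edge that the other does not. Integrate over this edge first, including the factor $\gamma$ of the corresponding old flight. Then do the same with an edge of the other path. By the Cauchy-Schwarz inequality, each integral is at most $\zeta\int_{d\le t}\gamma^2d^2r=O(a\ln(1/a))$.

For a sequence of the second kind, one edge of the path for $e$ gives at most $\zeta\int\gamma^\ell d^2r=O(a/\ell)$ for $\ell\ge3$. The sums over $N$ converge, so the total is $O(\ell a^2\ln^2a+a/\ell)$. Choose $\ell\approx a^{-1/2}$. ∎

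## Appendix B: Long-time, weak-field and strong-field limits

*Long times.* After two collisions the direction has a density that is bounded below, uniformly in the initial direction. By Doeblin's theorem $f$ is unique, $f\ge c$, and $f_t\to f$ exponentially in $L^1$. Positivity gives $f_t\le f/c$. Since $f_t$ is obtained from $Kf_{t-\tau}$ by damped free streaming, it also converges pointwise for $\theta\ne0$.

The Fourier coefficients of $f$ satisfy $\lambda_m\hat f_m=\frac12\varepsilon m(\hat f_{m-1}-\hat f_{m+1})$. Multiplying by $\hat f_m/m$ and summing gives $\frac12\varepsilon\hat f_1=\sum_{m\ge1}\lambda_m\hat f_m^2/m>0$, so the drift is positive. Hence, for some $t_0$ and small $\alpha>0$, the mean of $e^{-\alpha[x(t_0)-x(0)]}$ is less than 1, uniformly in the initial direction. It follows that $\sum_j\mathbb E\,e^{-\alpha x_j}$ is bounded, where $x_j$ is the abscissa of the $j$th collision.

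Write $F_2=2\langle hS\rangle$, where $h(\theta)$ is the total weight of loops with $j\ge2$ that start in direction $\theta$. For $j\ge3$, the last three flights, starting from a collision at $Y$, contribute at most $Ce^{-|Y|/4}$. For $j=2$, the last two contribute an additional logarithmic singularity, which is integrable along the first flight. Thus $h$ is bounded.

In $F_1$ we have $|e^{-\Psi}/u-e^{-\tau}/\tau|\le Ce^{-\tau}$, and the subtracted term cancels in the average over $\theta$. Dominated convergence now gives $F(\varepsilon,t)\to F(\varepsilon)$.

*Weak fields.* For small $\varepsilon$, $f$ is bounded in $C^4$. Indeed, $K$ gains two derivatives, while streaming amplifies derivatives only by $e^{O(\varepsilon\tau)}$ against the damping $e^{-\tau}$. Iterating $S=\varepsilon Bf$ gives Eq. (15) in $C^2$. In $F_1$, the difference quotient of $e^{-\Psi}/u$ in $\varepsilon$ is bounded by $Ce^{-\tau/2}$, which justifies Eq. (16).

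For $F_2$, first fix $j$. When $\varepsilon|Y|\le1$, the quantities $\tau$, $\theta^\pm$ and $\ln J$ differ from their field-free values by $O(\varepsilon|Y|(1+|Y|))$. Longer flights have exponentially small weight, and $\sigma$ is Lipschitz. Therefore $\rho_j[S]$ equals the field-free propagation of $S$ plus $\varepsilon^2\dot\rho_j+o(\varepsilon^2)$, where $\dot\rho_j$ is the field derivative of $\rho_j[-\cos\theta]$. This holds in $L^1$, and for $j\ge2$ also at $Y=0$. The field-free part has zero angular mean.

In each term of $\dot\rho_j$, differentiation removes the $1/|Y|$ singularity of one flight. Hence $\dot\rho_j$ is continuous at the origin for $j\ge1$, and $\dot\rho_j(0)$ is the integral of its Fourier transform with a Gaussian cutoff tending to infinity.

For $Y=re^{i\varphi}$ we have, to first order, $\tau=r$, $\theta^-=\varphi+\frac12\varepsilon r\sin\varphi$ and $J=1/r+\frac12\varepsilon\cos\varphi$. This gives $\dot\rho_0=-e^{-r}\cos2\varphi/4\pi$, which has zero angular mean, and

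$$\dot\rho_1(0)=\frac1{16\pi}\int_0^\infty e^{-2r}dr\int_0^{2\pi}\sin^2\varphi\,d\varphi=\frac1{32}.$$

Next consider large $j$ and $k\ge k_0$, with $k_0$ small and fixed. We have $\hat\rho_j=\langle(TK)^jTS\rangle$, where $T=(1+i\mathbf k\cdot\mathbf v+\varepsilon B)^{-1}$. Norms are taken in $L^2(d\theta)$, where $\|T\|\le1+O(\varepsilon)$.

The kernel of $KTK$ is the Fourier transform of a function bounded by $Ce^{-|Y|/2}/|Y|$, whose difference quotient in $\varepsilon$ is bounded by $Ce^{-|Y|/2}$. Thus $KTK$ changes by $O(\varepsilon)$ uniformly in $\mathbf k$. By the Hausdorff-Young inequality, its norm converges in $L^3(d^2k)$ as $\varepsilon\to0$. The same holds with a smooth end factor in place of either $K$.

At zero field, $K$ contracts nonconstant modes by at least a factor of 3, and $\|T1\|^2=(1+k^2)^{-1/2}$. So $\|(TK)^2\|\le1-c$ for $k\ge k_0$ and small $\varepsilon$. Expand the field-induced change of $\hat\rho_j$ as a telescoping sum. For $j$ above a fixed value, each term contains a factor geometric in $j$ and three undifferentiated blocks $KTK$. The sum over these $j$ can therefore be expanded under the integral over $k\ge k_0$.

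Finally, let $k\le k_0$. On functions of zero mean, $\Lambda$ has a uniformly bounded inverse, since $\lambda_m\ge1$ for $m\ne0$ and $B+B^\dagger=-\cos\theta$. Let $\langle S'\rangle=0$, and split $GS'$ into a multiple of $f$ and a part with zero mean. Eliminating the latter gives

$$\langle GS'\rangle=\frac{-i\langle\mathbf k\cdot\mathbf v\,\Lambda^{-1}S'\rangle+O(k^2\|S'\|)}{\frac38(k^2+i\varepsilon k_x)\,[1+O(\varepsilon+k)]},\qquad\|GS'\|\le\frac{C\|S'\|}{k}.$$

The norm bound persists when a small damping rate is added to $\Lambda$, which justifies summing over $j$ under the integral. For $S'=S$, reflection symmetry removes the term linear in $k_y$, and we obtain $\hat\rho=i\varepsilon k_x/(k^2+i\varepsilon k_x)+O(\varepsilon)$.

The resolvent identity also gives

$$\hat\rho=\langle G_0S\rangle-\varepsilon\langle\sin\theta\,g'\,G_0S\rangle+\varepsilon^2\langle\sin\theta\,g'\,GBG_0S\rangle.$$

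Here $\|g'\|=O(1/k)$, and $BG_0S$ has zero mean and norm $O(\varepsilon/k)$. The error in the expansion used for $k>k_1$ is thus $O(\varepsilon^3/k^3)$. With $k_1=\varepsilon^{2/3}$, the inner and outer errors both integrate to $O(\varepsilon^{7/3})$.

It remains to remove the Gaussian cutoff. The ratios $r_m=p_m/p_{m-1}$ obey

$$r_{m+1}-r_m=r_mr_{m+1}\big[\xi(\lambda_m-\lambda_{m+1})-(r_{m+2}-r_{m+1})\big],\qquad r_mr_{m+1}<1.$$

Hence $|r_{m+1}-r_m|\le\xi(\lambda_m-1)$. For small $\xi$ this gives $r_m=r[1+O(\xi/m^2)]$, where $1/r-r=\xi$. Summation by parts then bounds the alternating series in Eq. (11) by $O(1+\xi|\ln\xi|)$. The integral converges at $\xi=0$, and Eq. (20) follows.

*Strong fields.* Since $Kf\le\pi/2$, free streaming gives, for $|\theta|\le\pi$,

$$f(\theta)\le\frac\pi2\int_0^\infty\frac{d\tau}{\cosh\varepsilon\tau-\cos\theta\sinh\varepsilon\tau}\le\frac C{\varepsilon|\theta|}.$$

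Thus $f/2\pi$ concentrates at $\theta=0$, and $Kf\to2\pi\sigma$.

In $F_1$ we may subtract from $e^{-\Psi}/u$ the $\theta$-independent function $1/u_0$, where $u_0=(e^{\varepsilon\tau}-1)/\varepsilon$. The substitution $\coth(\varepsilon\tau/2)$ for the integration variable gives

$$\int_0^\infty\left(\frac1u-\frac1{u_0}\right)d\tau=\ln\frac2{1+\cos\theta}\equiv\mathcal L(\theta).$$

Because $\Psi\le2\tau$, the integral of $(1-e^{-\Psi})/u$ tends to zero uniformly away from $\theta=\pi$ and is bounded by $C+\mathcal L(\theta)$. Since $\mathcal L(0)=0$,

$$F_1\to\frac12\int_0^{2\pi}\sigma(\theta)\mathcal L(\theta)\,d\theta=1.$$

For $F_2$, measure lengths in units of $1/\varepsilon$. Loops with $j$ collisions then carry a factor $\varepsilon^{1-j}$, and $J$ becomes $e^{\mathrm{Re}\,Y/2}/|2\sinh(Y/2)|$ on the strip $|\mathrm{Im}\,Y|<\pi$. The $j$-fold convolution of $1/|2\sinh(Y/2)|$ is bounded by $C^j$, apart from an integrable logarithm when $j=2$.

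Around a closed loop, the exponential factors of the last $j$ flights combine into $(\cosh s+\cos\theta\sinh s)^{-1/2}$, where $s$ is the rescaled duration of the first flight. Integrating over $s$ and summing over $j\ge2$ gives $h(\theta)\le C\varepsilon^{-1}(\pi-|\theta|)^{-1/2}$. Both $f$ and $Kf$ have unit mean and are bounded near $\theta=\pi$. Therefore $F_2\to0$, which completes the proof of Theorem 2.
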